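\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\opA}{\mathcal{A}_p}
\newcommand{\Ip}{\mathcal{I}_p}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\fcb}{\mathcal{F}C_b^2}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[$L^2$-Uniqueness for Generalized Newtonian Fluids]{A Transport Proof of
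$L^2$-Uniqueness for Randomly Perturbed Generalized Newtonian Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 47D07, 76A05, 49Q22}

\begin{document}

\begin{abstract}
We consider the Kolmogorov operator $K$ of a shear thinning power law fluid on
the two-dimensional torus with additive Gaussian noise. Sauer proved that $K$ is
$L^2$-unique with respect to every infinitesimally invariant measure with certain
exponential moments, provided the power law exponent $p$ lies in $(p^\ast,2)$,
$p^\ast\approx 1.604$. We give a short proof that uses neither stochastic calculus
nor gradient estimates. The adjoint resolvent equation is tested with a mollified
Kantorovich potential, and this reduces the theorem to a one-sided Lipschitz bound
for the drift. The argument covers all $p\in(1,2)$ and needs only one polynomial
moment.
\end{abstract}

\maketitle

\section{Introduction}

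Kolmogorov operators of the two-dimensional stochastic Navier--Stokes equations,
and the question whether they are determined by their action on smooth test
functions, have been studied by Flandoli and Gozzi \cite{FG}, Barbu, Da Prato and
Debussche \cite{BDD} and Stannat \cite{Stannat}, among others. Sauer \cite{Sauer}
carried this theory over to fluids whose viscosity decreases with the shear rate.
The purpose of this article is a simpler proof of his uniqueness theorem. The
velocity $u$ and the pressure $\pi$ of the fluid solve
\begin{equation}\label{eq:SPDE}
\partial_t u=\Div \bS(\bE u)-(u\cdot\nabla)u-\nabla\pi+\sqrt{Q}\,\dot W,
\qquad \Div u=0
\end{equation}
on the torus $\To^2=(\R/2\pi\mathbb{Z})^2$. Here
$\bE u=\frac12(\nabla u+\nabla u^T)$, $W$ is a cylindrical Wiener process, and the
extra stress follows the power law
\begin{equation}\label{eq:Stress}
\bS(M)=\nu_0\big(1+\abs{M}^2\big)^{\frac{p-2}{2}}M .
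\end{equation}
For the deterministic theory of such fluids we refer to the monograph
\cite{MNRR}. Martingale solutions in the presence of noise were constructed by
Terasawa and Yoshida \cite{TY}, whose pathwise uniqueness result requires
$p\ge2$.

Writing $F$ for the drift of \eqref{eq:SPDE} after elimination of the pressure,
the Kolmogorov operator acts on cylinder functions $\phi\in\fcb$ by
\begin{equation}\label{eq:K}
K\phi(x)=\tfrac12\tr\big(QD^2\phi(x)\big)+\scp{F(x)}{D\phi(x)}.
\end{equation}
Given an infinitesimally invariant measure $\mu$, the Cauchy problem for $K$ is
well-posed in $L^2(\mu)$ if $\lambda-K$ has dense range. In \cite{Sauer} this is
proved for $p\in(p^\ast,2)$, where $p^\ast\approx1.604$ is a root of
$p^3-8p^2+14p-6$. The proof there solves the Kolmogorov equations of Galerkin
approximations and bounds the gradients of the solutions uniformly in the
dimension. This requires exponential moments of time integrals of Sobolev norms
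along the Galerkin processes, and these moments are the source of $p^\ast$. We are
not aware of a later proof. Finite-dimensional approximations are also the basis
of the uniqueness results for Fokker--Planck equations in \cite{BDRS}.

In this article no approximating equation is solved in the proof of uniqueness. If
$\psi$ is orthogonal to the range of $\lambda-K$, the signed measure
$\sigma=\psi\mu$ satisfies $K^\ast\sigma=\lambda\sigma$. We test this equation
with the potential of an optimal transport from $\sigma^+$ to $\sigma^-$ for a
cost that behaves like $\log(1+\abs{x-y}/\delta)$. The diffusion term has a sign
because the cost is translation invariant. The drift term is bounded independently
of $\delta$ because
\begin{equation}\label{eq:OneSided}
\scp{F(x)-F(y)}{x-y}\le\big(\Lambda(x)+\Lambda(y)\big)\norm{x-y}_H^2
\end{equation}
for some $\Lambda\in L^2(\mu)$. So the transport cost stays bounded as
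$\delta\to0$, which forces $\sigma=0$. Any polynomial in the $H^1$-norm is an
admissible $\Lambda$. Hence crude estimates suffice for \eqref{eq:OneSided}, and
no threshold for $p$ appears.

The logarithmic transport distance is borrowed from the theory of continuity
equations on $\R^d$. The closest work is that of Seis \cite{Seis}, who proved
uniqueness of signed solutions by this device, building on Crippa and De Lellis
\cite{CDL} and Brenier, Otto and Seis \cite{BOS}. It was extended to signed
measures by Clop, Jylh\"a, Mateu and Orobitg \cite{CJMO} and to equations with
constant diffusivity by Navarro-Fern\'andez, Schlichting and Seis \cite{NSS}. For
the contraction of transport costs under Fokker--Planck equations with monotone
drift see Natile, Peletier and Savar\'e \cite{NPS}. What we add is a version for
the resolvent equation on a Hilbert space, with measurable drift and degenerate
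diffusion (Proposition~\ref{prop:Adjoint}), and its application to
$L^2$-uniqueness.

\section{Main Results}

We keep the setting of \cite{Sauer}. Let $H$ be the space of divergence free
fields in $L^2(\To^2;\R^2)$ with mean zero, $\scp{\cdot}{\cdot}$ its inner product
and $\mathcal P$ the orthogonal projection onto $H$. The norms of $L^r$ and
$W^{k,r}$ are $\norm{\cdot}_r$ and $\norm{\cdot}_{k,r}$. We put
$H^{k,r}=H\cap W^{k,r}$ and $V=H^{1,2}$ with $\norm{x}_V=\norm{\nabla x}_2$. The
Stokes operator $A=\mathcal P\Delta$ has the usual orthonormal basis of
trigonometric eigenfunctions $e_k$, $k\in\mathbb{Z}^2\setminus\{0\}$. Let $\pi_n$
be the orthogonal projection onto $H_n=\operatorname{span}\{e_k:\abs{k}\le n\}$
and
\[
\fcb=\big\{\tilde\phi\circ\pi_n:\ n\in\mathbb{N},\ \tilde\phi\in C_b^2(H_n)\big\}.
\]
The following is assumed throughout.

\begin{assum}\label{assum:Basic}
The stress is given by \eqref{eq:Stress} with $\nu_0>0$ and $p\in(1,2)$. The
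operator $Q\in L(H)$ is symmetric and non-negative.
\end{assum}

The drift is $F=\opA+B$, where $\opA(x)=\mathcal P\Div\bS(\bE x)$ and
$B(x)=-\mathcal P(x\cdot\nabla)x$. Its coordinates
\[
\scp{F(x)}{e_k}=\int_{\To^2}\big(x\otimes x-\bS(\bE x)\big):\nabla e_k\dd\xi
\]
are continuous on $V$ and of at most quadratic growth, and so is $K\phi$ for each
$\phi\in\fcb$. For $x\in V$ with $\bE x\in W^{1,1}$ let
\[
\Ip(x)=\int_{\To^2}\big(1+\abs{\bE x}^2\big)^{\frac{p-2}{2}}
\abs{\nabla\bE x}^2\dd\xi ,
\]
and let $\Ip(x)=\infty$ for all other $x\in H$. Set $\Dom=\{\Ip<\infty\}$ and
$s=4/(4-p)\in(\frac43,2)$. By the Appendix, $\Dom\subset H^{2,s}$, $F$ maps $\Dom$
into $H$, and there is a constant $C_p$ with
\begin{equation}\label{eq:Coercive}
\norm{x}_V^p\le C_p\,\Ip(x)\quad\text{whenever }\norm{x}_V\ge1 .
\end{equation}
By Fatou's lemma $\Ip$ is lower semicontinuous on $H^{2,s}$. Hence $\Ip$, $\Dom$
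and $F|_\Dom$ are Borel.

A Borel probability measure $\mu$ on $H$ with $\mu(V)=1$ is \emph{infinitesimally
invariant} if $K\phi\in L^1(\mu)$ and $\int K\phi\dd\mu=0$ for all $\phi\in\fcb$.
If in addition $K(\fcb)\subset L^2(\mu)$, then $(K,\fcb)$ is a densely defined
dissipative operator in $L^2(\mu)$. As in \cite{Sauer}, we call it
\emph{$L^2$-unique} with respect to $\mu$ if
\begin{equation}\label{eq:Range}
(\lambda-K)(\fcb)\text{ is dense in }L^2(\mu)\text{ for some }\lambda>0 .
\end{equation}
By the Lumer--Phillips theorem its closure then generates a $C_0$-semigroup of
contractions. This semigroup is Markovian, and it is the only $C_0$-semigroup on
$L^2(\mu)$ whose generator extends $(K,\fcb)$, see \cite[Chapter~1]{Eberle}.

We first record that there are measures to which the uniqueness theorem applies.

\begin{thm}\label{thm:Measure}
Suppose that $\sqrt Q$ is Hilbert--Schmidt from $H$ to $V$ and put
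$q=\norm{\sqrt Q}_{L(H,V)}^2$. Then there is an infinitesimally invariant measure
$\mu$ such that
\begin{equation}\label{eq:ExpMoment}
\int\Ip(x)\,\mathrm{e}^{\eps\norm{x}_V^p}\dd\mu(x)<\infty
\end{equation}
for all $0<\eps<\eps^\ast=2\nu_0(p-1)/(p\,C_p\,q)$.
\end{thm}

\begin{rem}
This is the existence theorem of \cite{Sauer}, except that the threshold is
written there with $\norm{Q}_{L(V)}$ in place of $q$. Our computation of the It\^o
correction leads to $q$, and we claim only this version. The value of $\eps^\ast$
plays no role below.
\end{rem}

The main result is the following.

\begin{thm}\label{thm:Main}
Let $\mu$ be any infinitesimally invariant measure with
\begin{equation}\label{eq:PolyMoment}
\int\Ip(x)\big(1+\norm{x}_V\big)^{\frac{4}{p-1}}\dd\mu(x)<\infty .
\end{equation}
Then $K(\fcb)\subset L^2(\mu)$ and $(K,\fcb)$ is $L^2$-unique with respect to
$\mu$.
\end{thm}

\begin{rem}
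The main theorem of \cite{Sauer} has the same conclusion. It assumes
$p\in(p^\ast,2)$, that $\sqrt Q$ is Hilbert--Schmidt from $H$ to $V$, and that
\eqref{eq:ExpMoment} holds for a range of $\eps>0$. Since \eqref{eq:ExpMoment} for
a single $\eps>0$ implies \eqref{eq:PolyMoment}, that theorem is a special case of
Theorem~\ref{thm:Main}.
\end{rem}

Sections~\ref{sec:Measure} and~\ref{sec:Main} prove the two theorems and are
independent of each other. The complete proof of Theorem~\ref{thm:Main} consists
of Section~\ref{sec:Main} and three elementary estimates for $\opA$ and $B$, which
are proved in the Appendix. The letters $C$ and $c$ denote positive constants that
may change from line to line.

\section{Proof of Theorem~\ref{thm:Measure}}\label{sec:Measure}

We use the Krylov--Bogoliubov argument with one Lyapunov function.

\begin{lem}\label{lem:Enstrophy}
For $x\in H_n$ we have $\scp{F(x)}{-Ax}\le-\nu_0(p-1)\Ip(x)$. The sets
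$\{\Ip\le R\}$ are compact in $V$.
\end{lem}

\begin{proof}
Integration by parts and \eqref{eq:DS} give
\[
\scp{\opA(x)}{-Ax}=-\sum_j\int_{\To^2}D\bS(\bE x)\,\partial_j\bE x:\partial_j\bE x
\dd\xi\le-\nu_0(p-1)\Ip(x).
\]
With the vorticity $\zeta=\partial_1x_2-\partial_2x_1$ we have
$\scp{B(x)}{-Ax}=-\int(x\cdot\nabla\zeta)\zeta\dd\xi=0$.

Let $\Ip(x_j)\le R$. By Lemma~\ref{lem:Size} the sequence is bounded in $H^{2,s}$,
so a subsequence converges to some $x$ weakly in $H^{2,s}$ and strongly in $V$.
The bounded weights $a_j=(1+\abs{\bE x_j}^2)^{(p-2)/4}$ converge to the
corresponding weight $a$ in every $L^r$, $r<\infty$. Thus
$a_j\nabla\bE x_j\to a\nabla\bE x$ as distributions, and
$\Ip(x)=\norm{a\nabla\bE x}_2^2\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Measure}]
Let $u_n$ solve $\mathrm{d}u_n=\pi_nF(u_n)\dd t+\pi_n\sqrt Q\dd W$ in $H_n$ with
$u_n(0)=0$. It does not explode, since the drift is smooth and
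$\scp{F(x)}{x}\le0$. Denote its generator by $K_n$, and let
$\mu_n=\frac1n\int_0^n\operatorname{Law}(u_n(t))\dd t$.

For $0<\eps<\eps^\ast$ put $m=(1+\norm{x}_V^2)^{1/2}$ and $\Phi=\exp(\eps m^p)$.
On $H_n$ we have $D(m^p)=-pm^{p-2}Ax$, $D^2(m^p)\le-pm^{p-2}A$ and
$\norm{\sqrt QAx}_H^2\le q\norm{x}_V^2$. Lemma~\ref{lem:Enstrophy} therefore
yields
\[
K_n\Phi\le\eps p\,m^{p-2}\Phi\Big(-\nu_0(p-1)\Ip
+\tfrac12\norm{\sqrt Q}_{\mathrm{HS}(H,V)}^2+\tfrac12\eps pq\norm{x}_V^p\Big).
\]
By \eqref{eq:Coercive} and $\eps<\eps^\ast$ the bracket is at most $C-c\,\Ip$.
Since $m$ is bounded on sublevel sets of $\Ip$, it follows that
$K_n\Phi\le C-c\,\Ip m^{p-2}\Phi$, with constants independent of $n$. It\^o's
formula and localization give $\sup_n\int\Ip m^{p-2}\Phi\dd\mu_n<\infty$. As
$\eps<\eps^\ast$ is arbitrary, we may drop the factor $m^{p-2}$, so the $\mu_n$
satisfy \eqref{eq:ExpMoment} uniformly in $n$.

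By Lemma~\ref{lem:Enstrophy} a subsequence of $(\mu_n)$ converges weakly on $V$ to
a probability measure $\mu$, which inherits \eqref{eq:ExpMoment} by lower
semicontinuity. For $\phi\in\fcb$ and large $n$ we have $K\phi=K_n\phi$ on $H_n$,
so It\^o's formula gives $\abs{\int K\phi\dd\mu_n}\le\frac2n\sup\abs{\phi}$. Now
$K\phi$ is continuous on $V$ with quadratic growth, and $\norm{x}_V$ has uniformly
bounded moments of every order under $\mu_n$. Hence $\int K\phi\dd\mu=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}

In this section $\abs{\cdot}$ denotes the norm of $H$. We use the
Kantorovich--Rubinstein theorem in the following form, see
\cite[Theorem~5.10 and Particular Case~5.16]{Villani}.

\begin{quote}
\emph{Let $\alpha,\beta$ be Borel probability measures on a complete separable
metric space with bounded metric $d$. Then there are random variables
$X\sim\alpha$, $Y\sim\beta$ on a common probability space and a function $f$ with
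$\abs{f(a)-f(b)}\le d(a,b)$ for all $a,b$, such that $f(X)-f(Y)=d(X,Y)$ almost
surely.}
\end{quote}

The next proposition does not depend on the particular form of the drift.

\begin{prop}\label{prop:Adjoint}
Let $\Dom\subset H$, $F:\Dom\to H$ and $\Lambda:\Dom\to[0,\infty)$ be Borel,
suppose that \eqref{eq:OneSided} holds for all $x,y\in\Dom$, and define $K$ by
\eqref{eq:K}. Let $\sigma$ be a finite signed Borel measure concentrated on $\Dom$
with $\int(\abs{F}+\Lambda)\dd\abs{\sigma}<\infty$. If for some $\lambda>0$
\begin{equation}\label{eq:Adjoint}
\lambda\int\phi\dd\sigma=\int K\phi\dd\sigma\quad\text{for all }\phi\in\fcb,
\end{equation}
then $\sigma=0$.
\end{prop}

\begin{proof}
Suppose $\sigma\ne0$. The choice $\phi=1$ gives $\sigma(H)=0$, so after scaling
the positive and negative parts $\sigma^\pm$ are mutually singular probability
measures. For $\delta>0$ put
\[
\omega(r)=\log\Big(1+\frac{\min\{r,1\}}{\delta}\Big),\qquad r\ge0 .
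\]
This function is concave and non-decreasing and vanishes only at $0$. Thus
$\omega(\abs{a-b})$ is a bounded complete metric on $H_n$ inducing the usual
topology. Moreover,
\begin{equation}\label{eq:omega}
\omega(r')-\omega(r)\le\frac{(r'-r)^+}{\delta+r}\qquad\text{for }r,r'\ge0 .
\end{equation}

\emph{Step 1: The test function.} Fix $n$ and a smooth probability density
$\rho_n$ on $H_n$ supported in the ball of radius $1/n$. Consider
\[
X=\pi_nx+\eta,\quad Y=\pi_ny+\eta',\qquad\text{where }
(x,\eta)\sim\sigma^+\otimes\rho_n,\quad(y,\eta')\sim\sigma^-\otimes\rho_n .
\]
Apply the Kantorovich--Rubinstein theorem to the laws of $X$ and $Y$. It provides
a joint law for $(X,Y)$ and a bounded function $f$ on $H_n$ with
$\abs{f(a)-f(b)}\le\omega(\abs{a-b})$ such that
\[
f(X)-f(Y)=\omega(\abs{Z})\quad\text{a.\,s.},\qquad Z=X-Y .
\]
We realize all variables on one probability space by drawing $(x,\eta)$ from its
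conditional law given $X$, and $(y,\eta')$ from its conditional law given $Y$.
The function
\[
\phi(w)=\int_{H_n}f(\pi_nw+a)\rho_n(a)\dd a,\qquad w\in H,
\]
belongs to $\fcb$. For every Borel map $G:\Dom\to H$ we have
\begin{equation}\label{eq:Key}
\begin{split}
\int\phi\big(w+G(w)\big)\dd\sigma(w)
&=\EV\big[f\big(X+\pi_nG(x)\big)-f\big(Y+\pi_nG(y)\big)\big]\\
&\le\EV\,\omega\big(\abs{Z+G(x)-G(y)}\big),
\end{split}
\end{equation}
because $\pi_n$ is a contraction and $\pi_nZ=Z$. Equality holds for $G=0$.

\emph{Step 2: Diffusion and drift.} First let $G\equiv h\in H_n$ be constant. Then
the right hand side of \eqref{eq:Key} does not depend on $h$, so
$h\mapsto\int\phi(w+h)\dd\sigma(w)$ has a maximum at $h=0$. Its Hessian there is
non-positive, and since $Q\ge0$,
\begin{equation}\label{eq:Diffusion}
\int\tr\big(QD^2\phi\big)\dd\sigma\le0 .
\end{equation}
Next let $G=tF$ and put $v=F(x)-F(y)$. Subtract from \eqref{eq:Key} the equality
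for $t=0$, divide by $t$ and let $t\downarrow0$. By \eqref{eq:omega} and dominated
convergence,
\begin{equation}\label{eq:Drift}
\int\scp{F}{D\phi}\dd\sigma\le\EV\,\frac{\ell^+}{\delta+\abs{Z}},\qquad
\ell=\lim_{t\downarrow0}\frac{\abs{Z+tv}-\abs{Z}}{t}.
\end{equation}
To estimate $\ell$, write $Z=x-y+e$ and $L=\Lambda(x)+\Lambda(y)$. If
$\abs{e}<\abs{Z}$, then $\abs{x-y}\le2\abs{Z}$, and \eqref{eq:OneSided} gives
\[
\ell=\frac{\scp{x-y}{v}+\scp{e}{v}}{\abs{Z}}
\le4L\abs{Z}+\frac{\abs{e}}{\abs{Z}}\abs{v}.
\]
Otherwise we use $\ell\le\abs{v}$. In both cases $\ell^+\le4L\abs{Z}+\theta\abs{v}$,
where $\theta=\abs{e}/\abs{Z}$ in the first case and $\theta=1$ in the second.
Since $\int\phi\dd\sigma=\EV\,\omega(\abs{Z})$ and
$\EV L=\int\Lambda\dd\abs{\sigma}$, we obtain from \eqref{eq:Adjoint},
\eqref{eq:Diffusion} and \eqref{eq:Drift} that
\begin{equation}\label{eq:Main}
\lambda\,\EV\,\omega(\abs{Z})\le4\int\Lambda\dd\abs{\sigma}
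+\frac1\delta\,\EV\big[\theta\abs{v}\big].
\end{equation}

\emph{Step 3: The limits.} Let $n\to\infty$ with $\delta$ fixed. The coupling
changes with $n$, but the laws of $x$ and of $y$ do not. Therefore
$\abs{v}\le\abs{F(x)}+\abs{F(y)}$ is uniformly integrable, and
\[
\abs{e}\le\abs{x-\pi_nx}+\abs{y-\pi_ny}+\tfrac2n\longrightarrow0
\quad\text{in probability.}
\]
As $\sigma^+\perp\sigma^-$, for each $\kappa\in(0,1)$ there are disjoint compact
sets $C^\pm\subset H$ with $\sigma^\pm(C^\pm)\ge1-\kappa$. Let $2r_\kappa>0$ be
their distance, which depends only on $\sigma$ and $\kappa$. Under any coupling
$\PP(\abs{x-y}<2r_\kappa)\le2\kappa$, hence
\begin{equation}\label{eq:Separated}
\limsup_{n\to\infty}\PP\big(\abs{Z}<r_\kappa\big)\le2\kappa .
\end{equation}
Since $\kappa$ is arbitrary and $e\to0$ in probability, also $\theta\to0$ in
probability. As $0\le\theta\le1$, uniform integrability gives
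$\EV[\theta\abs{v}]\to0$. Now \eqref{eq:Main} and \eqref{eq:Separated} with
$\kappa=\frac14$ yield
\[
\frac\lambda2\log\Big(1+\frac{\min\{r_{1/4},1\}}{\delta}\Big)
\le4\int\Lambda\dd\abs{\sigma}\qquad\text{for every }\delta>0 .
\]
This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $x,y\in\Dom$, $z=x-y$ and $R=1+\norm{x}_V+\norm{y}_V$.
Lemmas~\ref{lem:Monotone} and~\ref{lem:Convection} and Young's inequality give
\begin{align*}
\scp{F(x)-F(y)}{z}
&\le-cR^{p-2}\norm{\bE z}_s^2
+C\big(R^{p-2}\norm{\bE z}_s^2\big)^{\frac1p}
\big(R^{\frac{2}{p-1}}\abs{z}^2\big)^{1-\frac1p}\\
&\le CR^{\frac{2}{p-1}}\abs{z}^2 .
\end{align*}
Thus \eqref{eq:OneSided} holds with $\Lambda(x)=C(1+\norm{x}_V)^{2/(p-1)}$. By
Lemmas~\ref{lem:Size} and~\ref{lem:Convection},
\[
\abs{F(x)}^2\le C\big(1+\norm{x}_V\big)^{4-p}\,\Ip(x).
\]
Hence \eqref{eq:PolyMoment} implies $\mu(\Dom)=1$ and $\abs{F}\in L^2(\mu)$, in
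particular $K(\fcb)\subset L^2(\mu)$. It also implies $\Lambda\in L^2(\mu)$,
because $\Ip\ge1/C_p$ on $\{\norm{x}_V\ge1\}$ by \eqref{eq:Coercive}.

Let $\lambda>0$ and let $\psi\in L^2(\mu)$ be orthogonal to $(\lambda-K)(\fcb)$.
Then $\sigma=\psi\mu$ satisfies \eqref{eq:Adjoint}, and
$\int(\abs{F}+\Lambda)\dd\abs{\sigma}<\infty$ by the Cauchy--Schwarz inequality.
Proposition~\ref{prop:Adjoint} gives $\psi=0$, which proves \eqref{eq:Range}.
\end{proof}

\appendix
\section{Appendix}

The estimates below are of a standard type, compare \cite[Chapter~5]{MNRR} and the
appendix of \cite{Sauer}. We derive them from the inequalities of H\"older,
Poincar\'e and Sobolev and from Korn's inequality
$\norm{\nabla z}_s\le C\norm{\bE z}_s$ for periodic fields $z$. Recall that
$s=4/(4-p)$, so that $W^{1,s}\hookrightarrow L^{4/(2-p)}$,
$H^{2,s}\hookrightarrow V$ and $H^{2,s}\hookrightarrow L^\infty$.

\subsection{Properties of the Operator $\opA$}

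Differentiating \eqref{eq:Stress} gives
\[
D\bS(M)N=\nu_0\big(1+\abs{M}^2\big)^{\frac{p-2}{2}}
\Big(N-(2-p)\frac{M:N}{1+\abs{M}^2}\,M\Big).
\]
So $D\bS(M)$ is a symmetric linear map, and as quadratic forms
\begin{equation}\label{eq:DS}
\nu_0(p-1)\big(1+\abs{M}^2\big)^{\frac{p-2}{2}}\le D\bS(M)
\le\nu_0\big(1+\abs{M}^2\big)^{\frac{p-2}{2}}.
\end{equation}
For $w\in L^2$ with $w\ge1$ and measurable $g$, H\"older's inequality with
$\frac1s=\frac{2-p}{4}+\frac12$ gives
\begin{equation}\label{eq:Hoelder}
\norm{g}_s^2\le\norm{w}_2^{2-p}\int_{\To^2}w^{p-2}\abs{g}^2\dd\xi .
\end{equation}

\begin{lem}\label{lem:Size}
For $x\in\Dom$ we have $\norm{\opA(x)}_H^2\le C\,\Ip(x)$ and
$\norm{x}_{2,s}^2\le C(1+\norm{x}_V)^{2-p}\,\Ip(x)$. In particular,
\eqref{eq:Coercive} holds.
\end{lem}

\begin{proof}
Let $w=(1+\abs{\bE x}^2)^{1/2}$. By the chain rule and \eqref{eq:DS},
$\abs{\nabla\bS(\bE x)}^2\le\nu_0^2w^{2(p-2)}\abs{\nabla\bE x}^2$. Since
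$w^{p-2}\le1$, the first bound follows. The identity
\[
\partial_j\partial_kx_i=\partial_j(\bE x)_{ik}+\partial_k(\bE x)_{ij}
-\partial_i(\bE x)_{jk}
\]
and Poincar\'e's inequality show that
$\norm{x}_{2,s}\le C\norm{\nabla\bE x}_s$. The second bound is then
\eqref{eq:Hoelder} with $g=\nabla\bE x$. Together with
$\norm{x}_V\le C\norm{x}_{2,s}$ it implies \eqref{eq:Coercive}.
\end{proof}

\begin{lem}\label{lem:Monotone}
For $x,y\in\Dom$ and $z=x-y$ we have
\[
\scp{\opA(x)-\opA(y)}{z}
\le-c\big(1+\norm{x}_V+\norm{y}_V\big)^{p-2}\norm{\bE z}_s^2 .
\]
\end{lem}

\begin{proof}
Let $w=(1+\abs{\bE x}^2+\abs{\bE y}^2)^{1/2}$. Every matrix $M$ on the segment
from $\bE y$ to $\bE x$ satisfies $1+\abs{M}^2\le w^2$. Integrating \eqref{eq:DS}
along this segment, we get
\[
\scp{\opA(x)-\opA(y)}{z}
=-\int_{\To^2}\big(\bS(\bE x)-\bS(\bE y)\big):\bE z\dd\xi
\le-\nu_0(p-1)\int_{\To^2}w^{p-2}\abs{\bE z}^2\dd\xi .
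\]
Now apply \eqref{eq:Hoelder} with $g=\bE z$.
\end{proof}

\subsection{Properties of the Convection Term $B$}

\begin{lem}\label{lem:Convection}
For $x,y\in H^{2,s}$ and $z=x-y$ we have
$\norm{B(x)}_H\le C\norm{x}_V\norm{x}_{2,s}$ and
\[
\scp{B(x)-B(y)}{z}\le C\norm{x}_V\norm{z}_H^{2-\frac2p}\norm{\bE z}_s^{\frac2p}.
\]
\end{lem}

\begin{proof}
The first bound follows from
$\norm{B(x)}_H\le\norm{x}_\infty\norm{\nabla x}_2$. Since $\Div y=0$, we have
$\int((y\cdot\nabla)z)\cdot z\dd\xi=0$, and therefore
\[
\scp{B(x)-B(y)}{z}=-\int_{\To^2}\big((z\cdot\nabla)x\big)\cdot z\dd\xi
\le\norm{x}_V\norm{z}_4^2 .
\]
As $\frac14=(1-\frac1p)\frac12+\frac1p\cdot\frac{2-p}{4}$, the inequalities of
H\"older, Sobolev and Korn give
\[
\norm{z}_4\le\norm{z}_2^{1-\frac1p}\norm{z}_{4/(2-p)}^{\frac1p}
\le C\norm{z}_H^{1-\frac1p}\norm{\bE z}_s^{\frac1p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} V.~Barbu, G.~Da Prato and A.~Debussche, \emph{The Kolmogorov
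equation associated to the stochastic Navier--Stokes equations in 2D}, Infin.
Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004), 163--182.

\bibitem{BDRS} V.~I.~Bogachev, G.~Da Prato, M.~R\"ockner and S.~V.~Shaposhnikov,
\emph{An analytic approach to infinite-dimensional continuity and
Fokker--Planck--Kolmogorov equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{14} (2015), 983--1023.

\bibitem{BOS} Y.~Brenier, F.~Otto and C.~Seis, \emph{Upper bounds on coarsening
rates in demixing binary viscous liquids}, SIAM J. Math. Anal. \textbf{43} (2011),
114--134.

\bibitem{CJMO} A.~Clop, H.~Jylh\"a, J.~Mateu and J.~Orobitg, \emph{Well-posedness
for the continuity equation for vector fields with suitable modulus of
continuity}, J. Funct. Anal. \textbf{276} (2019), 45--77; arXiv:1701.04603.

\bibitem{CDL} G.~Crippa and C.~De Lellis, \emph{Estimates and regularity results
for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

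\bibitem{Eberle} A.~Eberle, \emph{Uniqueness and Non-Uniqueness of Semigroups
Generated by Singular Diffusion Operators}, Lecture Notes in Math. 1718, Springer,
1999.

\bibitem{FG} F.~Flandoli and F.~Gozzi, \emph{Kolmogorov equation associated to a
stochastic Navier--Stokes equation}, J. Funct. Anal. \textbf{160} (1998),
312--336.

\bibitem{MNRR} J.~M\'alek, J.~Ne\v{c}as, M.~Rokyta and M.~R\r{u}\v{z}i\v{c}ka,
\emph{Weak and Measure-Valued Solutions to Evolutionary PDEs}, Chapman \& Hall,
1996.

\bibitem{NPS} L.~Natile, M.~A.~Peletier and G.~Savar\'e, \emph{Contraction of
general transportation costs along solutions to Fokker--Planck equations with
monotone drifts}, J. Math. Pures Appl. \textbf{95} (2011), 18--35;
arXiv:1002.0088.

\bibitem{NSS} V.~Navarro-Fern\'andez, A.~Schlichting and C.~Seis, \emph{Optimal
stability estimates and a new uniqueness result for advection-diffusion
equations}, Pure Appl. Anal. \textbf{4} (2022), 571--596; arXiv:2102.07759.

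\bibitem{Sauer} M.~Sauer, \emph{Kolmogorov equations for randomly perturbed
generalized Newtonian fluids}, arXiv:1306.0455 (2013).

\bibitem{Seis} C.~Seis, \emph{A quantitative theory for the continuity equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1837--1850;
arXiv:1602.02931.

\bibitem{Stannat} W.~Stannat, \emph{$L^p$-uniqueness of Kolmogorov operators
associated with 2D-stochastic Navier--Stokes--Coriolis equations}, Math. Nachr.
\textbf{284} (2011), 2287--2296.

\bibitem{TY} Y.~Terasawa and N.~Yoshida, \emph{Stochastic power law fluids:
existence and uniqueness of weak solutions}, Ann. Appl. Probab. \textbf{21}
(2011), 1827--1859.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Grundlehren
Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
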